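\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\At}{\widetilde{\mathbf{A}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
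\newtheorem{remark}[theorem]{Remark}

\title{On Kato's explicit reciprocity law and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the Lubin-Tate reciprocity law of Sano and
Venjakob, from which Kato's explicit reciprocity law follows. We represent the
Bloch-Kato exponential by a function with prescribed poles at torsion points and
apply the residue theorem. Regulator maps and big exponential maps are not used,
and no condition on Frobenius eigenvalues arises.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

In \cite{SaV24} Sano and Venjakob derived Kato's explicit reciprocity law from a
formula which reads off dual exponential maps from a Lubin-Tate
$(\varphi,\Gamma)$-module. They reach this formula through the theory of regulator
maps, and they point out that a more direct proof would be desirable. This article
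provides one.

We begin with the statements. Let $L/\QQ_p$ be a finite extension, $\pi$ a prime
element of its ring of integers $o_L$, and $\LT$ a Lubin-Tate formal group for
$\pi$, with coordinate $Z$ and invariant derivation
$\partial:=\log_\LT'(Z)^{-1}\frac{d}{dZ}$. Choose a generator $\eta=(\eta_n)_n$ of
its Tate module $T$, indexed so that $\eta_0=0\neq\eta_1$. Put $L_n:=L(\eta_n)$ and
$L_\infty:=\bigcup_nL_n$. On Iwasawa cohomology
$H^1_\Iw(L_\infty/L,-)=\varprojlim_nH^1(L_n,-)$ we have the projections $\pr_m$ to
$H^1(L_m,-)$ and the twists $\tw_j(y):=y\otimes\eta^{\otimes(-j)}$. For $j,m\geq1$
let
\[
\exp_j^*:H^1(L_m,T^{\otimes(-j)}(1))\to L_m
\]
be the dual exponential map, normalized as in \S\ref{sec:signs}.

A norm compatible system $u\in\varprojlim_nL_n^\times$ has a Kummer class
$\kappa(u)\in H^1_\Iw(L_\infty/L,\ZZ_p(1))$ and a Coleman series
$g_u\in o_L((Z))^\times$, characterized by $g_u(\eta_n)=u_n$. We write
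$\partial^j\log g_u$ for $\partial^{j-1}(\partial g_u/g_u)$.

\begin{theorem}[{Kato \cite[Thm.\ II.2.1.7]{Ka}}]\label{thm:kato}
For all $u\in\varprojlim_nL_n^\times$ and $j,m\geq1$,
\[
\exp_j^*\big(\pr_m(\tw_j\kappa(u))\big)
=\frac{1}{(j-1)!\,\pi^{mj}}\,(\partial^j\log g_u)(\eta_m).
\]
\end{theorem}

Write $\bA_L$ for the $\pi$-adic completion of $o_L((Z))$. Schneider and Venjakob
\cite[Thm.\ 5.13]{SV15} use local duality to define an isomorphism
\[
\Exp^*:H^1_\Iw(L_\infty/L,T^{\otimes(-1)}(1))\xrightarrow{\ \sim\ }\bA_L^{\psi=1}
\]
(see \S\ref{sec:Exp}), and they compute it on Kummer classes.

\begin{theorem}[{\cite[Thm.\ 6.2]{SV15}}]\label{thm:sv}
For all $u\in\varprojlim_nL_n^\times$ one has
$\Exp^*(\tw_1\kappa(u))=\partial\log g_u$.
\end{theorem}

\subsection{Main results}

The link between these two theorems is the following result, of which we give a new
proof.

\begin{theorem}\label{thm:main}
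Let $y\in H^1_\Iw(L_\infty/L,T^{\otimes(-1)}(1))$ and $f:=\Exp^*(y)$. Then
$f\in Z^{-1}o_L[[Z]]$, and for all $j,m\geq1$ we have
\[
\exp_j^*\big(\pr_m(\tw_{j-1}y)\big)=\ev_{m,j}(f),\qquad\text{where }\
\ev_{m,j}(f):=\frac{(\partial^{j-1}f)(\eta_m)}{(j-1)!\,\pi^{mj}}.
\]
\end{theorem}

\begin{remark}
This is \cite[Thm.\ 1.2.1]{SaV24} without the hypothesis $\pi^j\neq q$ made there,
where $q:=\#(o_L/\pi)$. The cyclotomic case is due to Cherbonnier and Colmez
\cite[Thm.\ IV.2.1]{CC}.
\end{remark}

As in \cite{SaV24}, Kato's law is an immediate consequence.

\begin{proof}[Proof of Theorem \ref{thm:kato}]
Apply Theorem \ref{thm:main} to $y=\tw_1\kappa(u)$. By Theorem \ref{thm:sv} we have
$f=\partial\log g_u$.
\end{proof}

\begin{remark}
Theorem \ref{thm:sv} is used nowhere else. One can replace it by the case $j=1$ of
Theorem \ref{thm:kato}, which is the classical law of Wiles \cite{Wi}. Indeed, that
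case and Theorem \ref{thm:main} show that $f-\partial\log g_u\in o_L((Z))$ vanishes
at $\eta_m$ for every $m\geq1$, so it is zero by Weierstrass preparation.
\end{remark}

The proof in \cite{SaV24} combines the reciprocity formula of
\cite[Cor.\ 5.2.2]{SV26} with the interpolation property of the big exponential map
of Berger and Fourquaux \cite[Thm.\ 3.5.3]{BF}. This gives the values of the
regulator map at Artin characters, and the theorem is recovered by dividing by Gauss
sums and Euler factors. The division causes the hypothesis $\pi^j\neq q$. The sequel
\cite{SaV26} builds on these results and uses unramified towers to remove conditions
from the reciprocity law.

We use only the definitions of the maps involved and standard properties of the
Lubin-Tate period $t$. Both $\exp_j^*$ and $\Exp^*$ are transposes: the first of the
exponential map, the second of the connecting map $\delta$ of $\varphi-1$. So we
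compare $\exp$ with $\delta$. Given $a\in L_m$, take a function $x$ on the open unit
disk which vanishes to high order at $0$, has poles only at the conjugates of
$\eta_m$, and satisfies $\varphi^{-m}(x)\equiv at^{-j}$ modulo $L_m[[t]]$. If
$(\varphi-1)b=\varphi^{-m}(x)$, then
\[
b+\sum_{n\geq-m}\varphi^n(x)
\]
is fixed by $\varphi$ and has principal part $at^{-j}$, so it computes $\exp(a)$.
The series is Galois invariant over $L_\infty$, so $\exp(a)$ restricts to
$\delta(x)$ (Proposition \ref{prop:key}). Hence $\exp(a)$ pairs with $y$ to the
residue of $xf\,dt$, and the residue theorem evaluates this as
$\Tr_{L_m/L}(a\cdot\ev_{m,j}(f))$.

The idea of computing the exponential over $L_\infty$ by means of $\varphi-1$ and
then taking residues is Fontaine's \cite{Fo2}. Its Lubin-Tate version in
\cite[\S8]{SV15}, which gives Kato's law over the base field $L$, is the closest
predecessor of our argument. In the cyclotomic theory, related descriptions of the
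exponential were given by Benois \cite{Ben}, who also uses residues at roots of
unity, by Berger \cite{Ber}, and, in terms of principal parts, by Nakamura
\cite{Na}. Our contribution is the above choice of $x$, which treats every layer
$L_m$ and needs no description of $H^1(L_m,-)$ by $(\varphi,\Gamma)$-modules.

The proof of Theorem \ref{thm:main} ends in \S\ref{sec:proof}. The last two
subsections are complements. With Wach modules as an additional input, the same
argument gives Colmez' reciprocity law \cite[Thm.\ 3.2.1]{SaV24} without conditions
on weights or eigenvalues (Theorem \ref{thm:colmez}). The interpolation formula for
the regulator map at twists $j\geq0$, which is the input of the proof in
\cite{SaV24}, then becomes a corollary. The companion formula for $j<0$ plays no
role in these reciprocity laws, and we do not reprove it.

\subsection{Notation}\label{sec:notation}

Put $H:=\Gal(\overline L/L_\infty)$ and $\Gamma_L:=\Gal(L_\infty/L)$. Let $\chi$ be
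the character by which $G_L$ acts on $T$, and $\tau:=\chi_\cyc\chi^{-1}$. A
representation is a finite dimensional continuous $L$-linear representation of
$G_L$. Its Iwasawa cohomology is that of a stable lattice, tensored with $L$.

We set $\bB_L:=\bA_L[1/\pi]$ and $\bB_L^+:=o_L[[Z]][1/\pi]$, and we write
$\cO\subset L[[Z]]$ for the Fr\'echet algebra of series converging on the open unit
disk. On these rings $\varphi(Z)=[\pi](Z)$, and $\psi$ is defined on $\bB_L$ by
$\varphi\circ\psi=\pi^{-1}\Tr_{\bB_L/\varphi(\bB_L)}$. In $\cO$ we have
\begin{equation}\label{eq:t}
t:=\log_\LT(Z)=\lim_{n\to\infty}\pi^{-n}\varphi^n(Z),\qquad \varphi(t)=\pi t,
\qquad \log_\LT'(Z)\in o_L[[Z]]^\times .
\end{equation}
For $F\in\bB_L$ let $\Res(F\,dt)$ be the coefficient of $Z^{-1}$ in
$F\cdot\log_\LT'(Z)$. The coefficient of $t^i$ in a Laurent series in $t$ is denoted
by $c_i$.

Let $L_0$ be the maximal unramified subfield of $L$ and $\nu:=[L_0:\QQ_p]$. We use
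the period rings
\begin{gather*}
\At^+:=W(o_{\CC_p^\flat})\otimes_{o_{L_0}}o_L\ \subset\
\At:=W(\CC_p^\flat)\otimes_{o_{L_0}}o_L,\\
\At^+\ \subset\ B^+:=B_\cris^+\otimes_{L_0}L\ \subset\
B:=B_\cris\otimes_{L_0}L\ \subset\ B_\dR
\end{gather*}
and the residue map $\theta:B_\dR^+\to\CC_p$. Let $\phi$ be the absolute Frobenius
and $\varphi:=\phi^\nu\otimes1$. The map $\varphi$ is bijective on $\At^+$ and
$\At$, it is injective on $B$, and $\At^{\varphi=1}=o_L$. An embedding
$\sigma:L\to\overline L$ with $\sigma|_{L_0}=\phi^i$, $0\leq i<\nu$, induces
$\sigma_*:=\phi^i\otimes\sigma:B\to B_\dR$, and $\sigma_*(B^+)\subset B_\dR^+$. We
need the following standard facts (see \cite{Fo1}, \cite[\S9]{Col},
\cite[\S4]{SV15} and the beginning of \cite[\S3.1]{SV26}).
\begin{itemize}
\item[(P1)] One identifies $Z$ with an element $\omega_\LT\in\At^+$ satisfying
$\theta(\varphi^{-n}(Z))=\eta_n$ for $n\geq0$. The ring $\At^+$ is $(\pi,Z)$-adically
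complete. The identification extends to embeddings $\bA_L\subset\At$ and
$\cO\subset B^+$ compatible with $\varphi$ and $G_L$, the second one continuous. In
particular $H$ fixes $Z$ and $t$.
\item[(P2)] The element $t$ is a unit of $B$ and a prime element of $B_\dR^+$. For
$\sigma\neq\id$, the element $\sigma_*(t)$ is a unit of $B_\dR^+$; that is, $\chi$
has Hodge-Tate weight $0$ at $\sigma$.
\item[(P3)] $B^+$ is a Banach algebra whose unit ball
$A_\cris\otimes_{o_{L_0}}o_L$ is stable under $\varphi$ and $G_L$. The ideals
$B^+\cap t^rB_\dR^+$ are closed.
\end{itemize}

For $n\in\ZZ$ we put
\[
Z_n:=\varphi^n(Z),\qquad Q_n:=Z_n/Z_{n-1}=\varphi^{n-1}\big([\pi](Z)/Z\big)\in\At^+.
\]
For $n\geq1$, the element $Q_n$ lies in $o_L[[Z]]$ and has constant term $\pi$. So
(P1) and (P2) give:
\begin{equation}\label{eq:units}
\text{in $B_\dR^+$, the elements $Z_{-n}$ and $Q_n$ ($n\geq1$) are units, and $Q_0$
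is a prime element.}
\end{equation}
Since $t/Z\in\cO$, every $Z_n$ divides $t$ in $B^+$. Hence
\[
R:=\At^+[1/\pi,\ 1/Z_n:n\in\ZZ]
\]
is a subring both of $\At[1/\pi]$ and of $B$. It is stable under $H$ and
$\varphi^{\pm1}$. We always pass between $\At[1/\pi]$ and $B$ through $R$.

For a representation $W$ we set $D_{\cris,L}(W):=(B\otimes_LW)^{G_L}$. The
decomposition
\begin{equation}\label{eq:decomp}
B_\dR\otimes_{\QQ_p}W=\prod_\sigma B_\dR\otimes_{\sigma,L}W
\end{equation}
makes $D^\id_{\dR,L_m}(W):=(B_\dR\otimes_LW)^{G_{L_m}}$ a direct summand of
$D_{\dR,L_m}(W):=(B_\dR\otimes_{\QQ_p}W)^{G_{L_m}}$. Finally, let $\eta^\cyc$ be a
generator of $\ZZ_p(1)$ with period $t_{\QQ_p}$, and put
\[
e_j:=t^{-j}\otimes\eta^{\otimes j}\in D_{\cris,L}(L(\chi^j)),\qquad
\mathbf d_j:=t^jt_{\QQ_p}^{-1}\otimes\eta^{\otimes(-j)}\otimes\eta^\cyc
\in D_{\cris,L}(L(\chi^{-j})(1)).
\]

\subsection{Sign conventions for the Bloch-Kato maps}\label{sec:signs}

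Let $W$ be a de Rham representation and $V:=W^*(1)$. The exponential map
$\exp:D_{\dR,L_m}(W)\to H^1(L_m,W)$ of \cite{BK} is induced by the connecting map of
\begin{equation}\label{eq:fund}
0\to W\to B_\cris^{\phi=1}\otimes_{\QQ_p}W\to(B_\dR/B_\dR^+)\otimes_{\QQ_p}W\to0.
\end{equation}
The dual exponential map $\exp^*:H^1(L_m,V)\to\mathrm{Fil}^0D_{\dR,L_m}(V)$ is its
transpose for the Tate pairing $\langle\xi,z\rangle_m:=\mathrm{inv}(\xi\cup z)\in L$,
with $\xi\in H^1(L_m,W)$ placed first. This is the sign convention of
\cite[\S1.4]{SaV24}. For the equivalent definition by cup product with
$\log\chi_\cyc$, see \cite[Thm.\ II.1.4.1]{Ka}.

Suppose that $W$ is $L$-analytic, i.e., its Hodge-Tate weights at all
$\sigma\neq\id$ are zero. Then $\exp^*$ takes values in $D^\id_{\dR,L_m}(V)$, and it
is determined by
\begin{equation}\label{eq:adj}
\langle\exp(a),z\rangle_m=\Tr_{L_m/L}[a,\exp^*(z)]
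\qquad\text{for all }a\in D^\id_{\dR,L_m}(W).
\end{equation}
Here $[\ ,\ ]$ is the natural pairing into
$D^\id_{\dR,L_m}(L(1))=L_m\mathbf d_0\simeq L_m$. For $W=L(\chi^j)$ we have
$[e_j,\mathbf d_j]=1$, and $\exp_j^*$ is defined by
$\exp^*(z)=\exp_j^*(z)\,\mathbf d_j$.

\section{Residues and exponential maps}

The goal of this section is Proposition \ref{prop:key}, which describes the
exponential map after restriction to $L_\infty$. Throughout, $m\geq1$ is an integer,
$W$ is a de Rham representation and $V:=W^*(1)$. For Theorem \ref{thm:main} only the
representations $W=L(\chi^j)$ are needed.

\subsection{Definition of $\Exp^*$}\label{sec:Exp}

We recall the construction of \cite[\S5]{SV15}. Let $\bA\subset\At$ be the
completed maximal unramified extension of $\bA_L$, and let
$D(W):=(\bA\otimes_{o_L}W)^H$. The sequence
$0\to o_L\to\bA\xrightarrow{\varphi-1}\bA\to0$ gives a connecting map
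\[
\delta:D(W)\to H^1(L_\infty,W),\qquad
\delta(x)=[h\mapsto(h-1)b],\quad\text{where }(\varphi-1)b=x.
\]
Any solution $b\in\At\otimes_{o_L}W$ may be used here, because two solutions differ
by an element of $W$. The evaluation pairing of $W$ with $V(\tau^{-1})=W^*(\chi)$
has values in $L\eta$. Omitting the basis $\eta$, we obtain
\[
\{\ ,\ \}:D(W)\times D(V(\tau^{-1}))\to\bB_L .
\]

Let $U\subset W$ be a stable lattice. For each $k$, the map $\delta$ identifies
$D(U/\pi^k)/(\varphi-1)$ with $\varinjlim_nH^1(L_n,U/\pi^k)$. One dualizes the first
group by the pairing $\Res(\{\ ,\ \}\,dt)$ and the second by the Tate pairings. The
limit over $k$ of the transposes of $\delta$, tensored with $L$, is by definition
\[
\Exp^*:H^1_\Iw(L_\infty/L,V)\xrightarrow{\ \sim\ }D(V(\tau^{-1}))^{\psi=1}.
\]
Thus, for $\xi\in H^1(L_m,W)$, $x\in D(W)$ and $y\in H^1_\Iw(L_\infty/L,V)$,
\begin{equation}\label{eq:def}
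\xi|_H=\delta(x)\quad\Longrightarrow\quad
\langle\xi,\pr_my\rangle_m=\Res\big(\{x,\Exp^*(y)\}\,dt\big).
\end{equation}
(Clear denominators and reduce modulo $\pi^k$ for every $k$.) Modulo $\pi^k$, the
Tate pairing can be computed over a field $L_n$ with $n\geq k$, where $\eta$ is
Galois invariant. Therefore
\begin{equation}\label{eq:twist}
\Exp^*(\tw_jy)=\Exp^*(y)\otimes\eta^{\otimes(-j)}\qquad(j\in\ZZ).
\end{equation}

We put $D^+(W):=D(W)\cap(\At^+\otimes_{o_L}W)$. This is a $\bB_L^+$-module.

\begin{lemma}\label{lem:nopole}
For $w\in D^+(W)$ and $y\in H^1_\Iw(L_\infty/L,V)$ we have
$\{w,\Exp^*(y)\}\in Z^{-1}\bB_L^+$.
\end{lemma}

\begin{proof}
Let $k\geq1$. Since $Z_n\in(\pi,Z)^{n+1}$ for $n\geq0$, the series
$b:=-\sum_{n\geq0}\varphi^n(Z^kw)$ converges $(\pi,Z)$-adically in
$\At^+\otimes_{o_L}U$ for a suitable stable lattice $U$. Its sum is fixed by $H$ and
satisfies $(\varphi-1)b=Z^kw$, so $\delta(Z^kw)=0$. Now \eqref{eq:def} with $\xi=0$
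gives $\Res(Z^k\{w,\Exp^*(y)\}\,dt)=0$ for all $k\geq1$. As $\log'_\LT(Z)$ is a unit
of $o_L[[Z]]$, this is the claim.
\end{proof}

\subsection{Evaluation maps}

We now describe the map $\varphi^{-m}:R\to R\subset B_\dR$ on functions of $Z$.

\begin{lemma}\label{lem:taylor}\
\begin{itemize}
\item[(i)] For $F\in\bB_L^+[1/Z]$ we have
\[
\varphi^{-m}(F)=F\big(\eta_m+_\LT\exp_\LT(t/\pi^m)\big)
=\sum_{i\geq0}\frac{(\partial^iF)(\eta_m)}{i!\,\pi^{mi}}\,t^i\ \in L_m[[t]].
\]
In particular, $\ev_{m,j}(F)=\pi^{-m}c_{j-1}(\varphi^{-m}F)$.
\item[(ii)] For $r\geq0$, the map
$\varphi^{-m}:Z^{r+1}Q_m^{-r}\bB_L^+\to t^{-r}L_m[[t]]/L_m[[t]]$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The element $Z_{-m}-_\LT\eta_m$ lies in $\ker\theta$ by (P1), and $[\pi^m]$ maps
it to $Z$. Its logarithm is therefore $t/\pi^m$, so it equals $\exp_\LT(t/\pi^m)$.
Since $\varphi^{-m}(F)=F(Z_{-m})$, the first equality follows. The second is
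Taylor's formula, because $\partial$ is translation invariant and equals $d/dt$.

(ii) The subring $\varphi^{-m}(\bB_L^+)$ of $L_m[[t]]$ maps onto the residue field
$L[\eta_m]$ and contains the prime element $Q_0=\varphi^{-m}(Q_m)$. Hence it maps
onto $L_m[[t]]/t^r$. Now multiply by $Z_{-m}^{r+1}Q_0^{-r}$, which generates
$t^{-r}L_m[[t]]$ by \eqref{eq:units}.
\end{proof}

\begin{lemma}[Residue theorem]\label{lem:res}
For $F\in\bB_L^+[1/Q_m]\subset\bB_L$ we have
\[
\Res(F\,dt)=\pi^{-m}\Tr_{L_m/L}\big(c_{-1}(\varphi^{-m}F)\big).
\]
\end{lemma}

\begin{proof}
By Weierstrass preparation, $Q_m$ is a unit times an Eisenstein polynomial, namely
the minimal polynomial of $\eta_m$. Weierstrass division and partial fractions give
\[
F\cdot\log_\LT'(Z)=F_0+\sum_\zeta\sum_{k=1}^r\frac{\alpha_{\zeta,k}}{(Z-\zeta)^k},
\qquad F_0\in\bB_L^+,\quad\alpha_{\zeta,k}\in L_m .
\]
Here $\zeta$ runs over the conjugates of $\eta_m$, and
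$\alpha_{g\zeta,k}=g(\alpha_{\zeta,k})$ for $g\in\Gal(L_m/L)$. In
$L_m\otimes_L\bB_L$ we have $(Z-\zeta)^{-k}=Z^{-k}+k\zeta Z^{-k-1}+\cdots$, because
$|\zeta|<1$. Hence $\Res(F\,dt)=\Tr_{L_m/L}(\alpha_{\eta_m,1})$.

The number $\alpha_{\eta_m,1}$ is the residue of $F\,d\log_\LT$ at $\eta_m$, and it
can be computed in any formal local parameter. The substitution
$Z\mapsto\eta_m+_\LT\exp_\LT(t/\pi^m)$ turns this form into
$\varphi^{-m}(F)\,\pi^{-m}dt$. So $\alpha_{\eta_m,1}=\pi^{-m}c_{-1}(\varphi^{-m}F)$.
\end{proof}

\subsection{The exponential map over $L_\infty$}

In this subsection, $\equiv$ denotes congruence in $B_\dR\otimes_LW$ modulo
$B_\dR^+\otimes_LW$. We first recall the usual description of $\exp$ on the identity
component (cf.\ \cite[\S8]{SV15}).

\begin{lemma}\label{lem:id}
Let $a\in D^\id_{\dR,L_m}(W)$. If $v\in B^+[1/t]\otimes_LW$ satisfies $\varphi(v)=v$
and $v\equiv a$, then $\exp(a)$ is the class of $g\mapsto(g-1)v$.
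\end{lemma}

\begin{proof}
Galois descent for $L_0/\QQ_p$ gives
$B_\cris^{\phi^\nu=1}=B_\cris^{\phi=1}\otimes_{\QQ_p}L_0$. Hence $v$ lies in
$B^{\varphi=1}\otimes_LW=B_\cris^{\phi=1}\otimes_{\QQ_p}W$. Its component at $\sigma$
in \eqref{eq:decomp} is $(\sigma_*\otimes1)(v)$, which for $\sigma\neq\id$ lies in
$B_\dR^+\otimes_{\sigma,L}W$ by (P2). Thus $v$ is a lift of $a$ in \eqref{eq:fund}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $a\in D^\id_{\dR,L_m}(W)$ and $r\geq0$. If $x\in Z^{r+1}Q_m^{-r}D^+(W)$
satisfies $\varphi^{-m}(x)\equiv a$, then
\[
\exp(a)|_H=\delta(x).
\]
\end{proposition}

\begin{proof}
Write $x=Z^{r+1}Q_m^{-r}\varphi^m(w)$ with $w\in\At^+\otimes_{o_L}W$, and put
\[
x_n:=\varphi^{n-m}(x)=Z_{n-m}^{r+1}\,Q_n^{-r}\,\varphi^n(w)\ \in(R\otimes_LW)^H
\qquad(n\geq0).
\]
Then $x_0\equiv a$, and $x_n\equiv0$ for $n\geq1$ by \eqref{eq:units}. We shall
write $x_0$ in two ways as an element of the image of $\varphi-1$.

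\emph{Step 1: a solution which computes $\delta(x)$.}
The $o_L$-linear map $\beta\mapsto\varphi(\beta)-Q_0^r\beta$ is surjective on
$\At^+$. Indeed, by $\pi$-adic completeness it suffices to check this modulo $\pi$.
There the map is a monic polynomial of degree $q$ over $o_{\CC_p^\flat}$, and
$\CC_p^\flat$ is algebraically closed. Since $Z^rx_0\in\At^+\otimes_{o_L}W$, we can
therefore choose $\beta\in\At^+\otimes_{o_L}W$ with
$\varphi(\beta)-Q_0^r\beta=Z^rx_0$. Dividing by $Z^r$, we see that
$b:=Z_{-1}^{-r}\beta\in R\otimes_LW$ satisfies
\[
(\varphi-1)b=x_0 .
\]
We have $b\in B^+[1/t]\otimes_LW$ because $Z_{-1}$ divides $t$, and $b\equiv0$ by
\eqref{eq:units}. Moreover $(\varphi-1)(b+x_0+\dots+x_{m-1})=x_m=x$. As $H$ fixes the
$x_n$, it follows that $\delta(x)$ is the class of $h\mapsto(h-1)b$.

\emph{Step 2: a solution fixed by $H$.}
Put $w':=(t/Q_0)^rw\in B^+\otimes_LW$. Since $\varphi(t)=\pi t$, we have
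\[
t^rx_n=\pi^n\cdot(\pi^{-n}Z_{n-m})^{r+1}\cdot\varphi^n(w').
\]
The sequence $\pi^{-n}Z_{n-m}$ converges in $B^+$ by \eqref{eq:t} and (P1), and the
sequence $\varphi^n(w')$ is bounded by (P3). So $t^rx_n\to0$ in $B^+\otimes_LW$, and
we may define
\[
s:=t^{-r}\sum_{n\geq0}t^rx_n\ \in B^+[1/t]\otimes_LW .
\]
By continuity, $s$ is fixed by $H$ and $(\varphi-1)s=-x_0$. For $n\geq1$ the terms
$t^rx_n$ lie in the closed subspace $(B^+\cap t^rB_\dR^+)\otimes_LW$. Hence
$s\equiv x_0\equiv a$.

The sum $v:=b+s$ now satisfies $\varphi(v)=v$ and $v\equiv a$. By Lemma
\ref{lem:id}, $\exp(a)|_H$ is the class of $h\mapsto(h-1)v=(h-1)b$, which is
$\delta(x)$.
\end{proof}

\section{Explicit reciprocity laws}

We first prove Theorem \ref{thm:main}, and with it Kato's law. We then apply the
same argument to crystalline representations of any dimension.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

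Let $W:=L(\chi^j)=L\eta^{\otimes j}$ and $z:=\pr_m(\tw_{j-1}y)$. By
\eqref{eq:twist} we have $\{\eta^{\otimes j},\Exp^*(\tw_{j-1}y)\}=f$. Lemma
\ref{lem:nopole} therefore shows that $f$ lies in
$\bA_L\cap Z^{-1}\bB_L^+=Z^{-1}o_L[[Z]]$.

Let $a\in L_m$. By Lemma \ref{lem:taylor}(ii) there is
$x\in Z^{j+1}Q_m^{-j}\bB_L^+$ with $\varphi^{-m}(x)\in at^{-j}+L_m[[t]]$. Then
$xf\in\bB_L^+[1/Q_m]$, and Proposition \ref{prop:key} gives
$\exp(ae_j)|_H=\delta(x\otimes\eta^{\otimes j})$. Hence
\begin{align*}
\Tr_{L_m/L}\big(a\exp_j^*(z)\big)
&=\langle\exp(ae_j),z\rangle_m&&\text{by \eqref{eq:adj}}\\
&=\Res(xf\,dt)&&\text{by \eqref{eq:def}}\\
&=\pi^{-m}\Tr_{L_m/L}\big(c_{-1}(at^{-j}\varphi^{-m}f)\big)
&&\text{by Lemma \ref{lem:res}}\\
&=\Tr_{L_m/L}\big(a\cdot\ev_{m,j}(f)\big)&&\text{by Lemma \ref{lem:taylor}(i).}
\end{align*}
In the third line we also used $\varphi^{-m}f\in L_m[[t]]$. Since $a$ is arbitrary
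and the trace form is nondegenerate, $\exp_j^*(z)=\ev_{m,j}(f)$. \qed

\subsection{Colmez' reciprocity law}\label{sec:colmez}

Let $W=V^*(1)$ be crystalline and $L$-analytic, and put
$D:=D_{\cris,L}(V(\tau^{-1}))$. We use the following result from the theory of Wach
modules (\cite[Cor.\ 3.3.8]{KR}, with the comparison isomorphisms of
\cite[\S3.1]{SV26}).
\begin{itemize}
\item[(W)] There is a $\bB_L$-basis $w_1,\dots,w_d$ of $D(W)$ which is also an
$\At^+[1/\pi Z]$-basis of $\At^+[1/\pi Z]\otimes_LW$ and, inside $B\otimes_LW$, an
$\cO[1/t]$-basis of $\cO[1/t]\otimes_LD_{\cris,L}(W)$.
\end{itemize}
After multiplying by a power of $Z$, we may assume that $w_i\in D^+(W)$.

Let $y\in H^1_\Iw(L_\infty/L,V)$ and $Y:=\Exp^*(y)$. The coordinates
$f_i:=\{w_i,Y\}$ of $Y$ in the dual basis lie in $Z^{-1}\bB_L^+$ by Lemma
\ref{lem:nopole}. By (W), it follows that $Y$ lies both in $R\otimes_LV(\tau^{-1})$
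and in $\cO[1/t]\otimes_LD$.

On the latter module one has the usual map
\[
\varphi^{-m}:\cO[1/t]\otimes_LD\to L_m((t))\otimes_LD,\qquad
F\otimes e\mapsto F\big(\eta_m+_\LT\exp_\LT(t/\pi^m)\big)\otimes\varphi^{-m}(e).
\]
It agrees with the map $\varphi^{-m}$ of $R\otimes_LV(\tau^{-1})$ wherever both are
defined. To see this, note that $Z_{-m}^{q^m}-Z\in\pi\At^+$. So $Z_{-m}$ is
topologically nilpotent in $B^+$, and $F(Z_{-m})$ converges in $B^+$ for $F\in\cO$.
Thus both maps produce a preimage under the injective map $\varphi^m$ of
$B\otimes_LV(\tau^{-1})$. The same applies with $W$ in place of $V(\tau^{-1})$.

\begin{theorem}\label{thm:colmez}
Suppose that $V^*(1)$ is crystalline and $L$-analytic. For all
$y\in H^1_\Iw(L_\infty/L,V)$, $m\geq1$ and $j\in\ZZ$ we have, in
$L_m\otimes_LD_{\cris,L}(V(\chi^{-j}))$,
\[
\exp^*\big(\pr_m(\tw_jy)\big)
=\pi^{-m}c_j\big(\varphi^{-m}\Exp^*(y)\big)\otimes\mathbf d_{j+1}.
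\]
\end{theorem}

\begin{proof}
We have $\varphi^{-m}(Y\otimes\eta^{\otimes(-j)})=t^{-j}\varphi^{-m}(Y)\otimes e_{-j}$
and $e_{-j}\otimes\mathbf d_1=\mathbf d_{j+1}$. By \eqref{eq:twist} we may therefore
replace $V$ by $V(\chi^{-j})$ and assume $j=0$.

Let $a\in D^\id_{\dR,L_m}(W)=L_m\otimes_LD_{\cris,L}(W)$. By (W) we can write
$a=\sum_ia_i\varphi^{-m}(w_i)$ with $a_i\in t^{-r}L_m[[t]]$ for some $r\geq0$. Lemma
\ref{lem:taylor}(ii) provides $F_i\in Z^{r+1}Q_m^{-r}\bB_L^+$ with
$\varphi^{-m}(F_i)\in a_i+L_m[[t]]$. Proposition \ref{prop:key} applies to
$x:=\sum_iF_iw_i$, and as in \S\ref{sec:proof} we obtain
\[
\Tr_{L_m/L}[a,\exp^*(\pr_my)]=\Res\Big(\sum_iF_if_i\,dt\Big)
=\pi^{-m}\Tr_{L_m/L}\,c_{-1}\Big(\sum_ia_i\,\varphi^{-m}(f_i)\Big).
\]
Extend the pairings $B_\dR$-bilinearly. Then the last sum equals
$\{a,\varphi^{-m}Y\}=t^{-1}[a,\varphi^{-m}(Y)\otimes\mathbf d_1]$, whose coefficient
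of $t^{-1}$ is $[a,c_0(\varphi^{-m}Y)\otimes\mathbf d_1]$. Since $a$ is arbitrary,
the theorem follows.
\end{proof}

\subsection{Interpolation properties}

Assume in addition that $V(\tau^{-1})$ has Hodge-Tate weights $\geq0$ and has no
quotient isomorphic to the trivial representation. These are the conditions under
which the regulator map is defined in \cite[\S5.1]{SV26}. There it is shown that
$Y=\Exp^*(y)$ lies in $\cO\otimes_LD$, and $\mathbf L_V(y)$ is defined as the locally
$L$-analytic distribution on $\Gamma_L$, with values in $\CC_p\otimes_LD$, such that
\begin{equation}\label{eq:reg}
\int_{\Gamma_L}E\big([\chi(\gamma)](Z)\big)\,\mathbf L_V(y)(\gamma)
=\Big(1-\frac\pi q\varphi\Big)Y .
\end{equation}
Here $E(Z):=\exp(\Omega t)\in o_{\CC_p}[[Z]]$, where $\Omega$ is the period of the
Cartier dual of $\LT$.

For $n,j\geq0$ define $y_{n,j}\in L_n\otimes_LD$ by
$\exp^*(\pr_n(\tw_jy))=y_{n,j}\otimes\mathbf d_{j+1}$. On $L_n\otimes_LD$ and
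$\CC_p\otimes_LD$ we let $\varphi$ act through $D$. Put $G_n:=\Gal(L_n/L)$. The next
result contains the case $j\geq0$ of \cite[Cor.\ 2.6.5]{SaV24}.

\begin{corollary}
Let $j\geq0$.
\begin{itemize}
\item[(i)] Let $n\geq1$, and let $\rho$ be a character of $G_n$ which does not factor
through $G_{n-1}$, with Gauss sum
$\mathfrak g(\rho):=\sum_{g\in G_n}\rho(g)^{-1}E(g\eta_n)$. Then
\[
\mathfrak g(\rho)\,\Omega^j\,\mathbf L_V(y)(\rho\chi^j)
=j!\,\pi^{n(j+1)}\varphi^n\sum_{g\in G_n}\rho(g)^{-1}g(y_{n,j}).
\]
\item[(ii)] At the trivial character,
\[
(1-\pi^{-j-1}\varphi^{-1})\,\Omega^j\,\mathbf L_V(y)(\chi^j)
=j!\,\Big(1-\frac{\pi^{j+1}}q\varphi\Big)y_{0,j}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{thm:colmez} and Taylor's formula give
\begin{equation}\label{eq:values}
(\partial^jY)(\eta_n)=j!\,\pi^{n(j+1)}\varphi^n(y_{n,j})\qquad(n\geq1).
\end{equation}
Applying $\partial^j$ to \eqref{eq:reg} and using
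$\partial\varphi=\pi\varphi\partial$, we get
\begin{equation}\label{eq:regj}
\Omega^j\int_{\Gamma_L}\chi(\gamma)^jE\big([\chi(\gamma)](Z)\big)\,
\mathbf L_V(y)(\gamma)=\Big(1-\frac{\pi^{j+1}}q\varphi\Big)\partial^jY .
\end{equation}

(i) Evaluate \eqref{eq:regj} at $Z=g\eta_n$, multiply by $\rho(g)^{-1}$ and sum over
$g\in G_n$. The left side becomes
$\mathfrak g(\rho)\Omega^j\mathbf L_V(y)(\rho\chi^j)$. On the right, the value of the
term involving $\varphi$ depends only on $g\eta_{n-1}$, so this term sums to zero.
Now use \eqref{eq:values}.

(ii) The equation $\psi(Y)=Y$ says that
$\sum_{\zeta\in\LT[\pi]}Y(Z+_\LT\zeta)=\pi\varphi(Y)$. Applying $\partial^j$ and
setting $Z=0$ yields
$\Tr_{L_1/L}\big((\partial^jY)(\eta_1)\big)=(\pi^{j+1}\varphi-1)\big((\partial^jY)(0)\big)$.
Since $\exp^*$ turns corestriction into the trace, we have
$y_{0,j}=\Tr_{L_1/L}(y_{1,j})$. So \eqref{eq:values} gives
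\[
j!\,y_{0,j}=(1-\pi^{-j-1}\varphi^{-1})\big((\partial^jY)(0)\big).
\]
Combining this with the value of \eqref{eq:regj} at $Z=0$ proves (ii).
\end{proof}

\end{document}
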